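\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{The least pressure of a non commutative droplet near its Schwarzschild radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much pressure a static droplet of mass $M$ and radius $R$ needs in order to stay close to its Schwarzschild radius. The Gaussian droplet with positive pressures proposed by Arraut, Batic and Nowakowski is singular at $R=2M$. For $R>2M$ we prove that the mean pressure in every regular static interior of the Schwarzschild metric reaches $M^2/[12\pi R^3(R-2M)]$. No symmetry, energy condition or equation of state is assumed. In spherical symmetry we find the optimal bound for every $M/R$. It is approached by a ball of Bryant's Ricci soliton inside a dust shell. Finally, we construct regular Gaussian droplets with positive radial and tangential pressures for every compactness $2M/R<1$. Their mean pressure exceeds the general bound by less than $1/(12\pi R^2)$, so that bound is sharp in the black hole limit.
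\end{abstract}

\maketitle

\section{Introduction}
A minimal length may turn the central singularity of a black hole into an extended source. In models inspired by non commutative geometry a point mass $M_0$ is replaced by the density
\begin{equation}\label{density}
\rho_\theta(r)=\frac{M_0}{(4\pi\theta)^{3/2}}\,e^{-r^2/(4\theta)} .
\end{equation}
The regular black hole built on (\ref{density}) in \cite{NSS} has negative radial pressure and no sharp surface. Arraut, Batic and Nowakowski \cite{ABN} proposed instead a droplet with positive pressures and a nonlocal equation of state, joined to the Schwarzschild metric at a radius $R$ equal to the Schwarzschild radius $2M$. The approach was extended to other profiles in \cite{BAN}. As we shall see, the choice $R=2M$ produces a singularity. The question is therefore how close to $2M$ a regular droplet can come, and at what cost.

Isotropic bodies with non-increasing density obey $2M/R<8/9$ \cite{Buchdahl}. Anisotropic bodies with non-negative pressures can have any $2M/R<1$ \cite{Florides,BL}; see \cite{Luz,PBP} for recent work. For spheres, sharp limits on $2M/R$ are known when the ratio of pressure to density is restricted \cite{Andreasson,KS}. These limits do not bound the pressure itself. Lemos and Zaslavskii \cite{LZ} showed that the stresses become infinite in the limit where a body reaches a non-extremal horizon. Absolute lower bounds on the pressure go back to the Newtonian inequality $P_c\geq M^2/(8\pi R^4)$ \cite{Chandra}. The relativistic versions in \cite{MV,SV} require a spherical perfect fluid of positive density.

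Here we remove all of these assumptions on the matter. Let $\bar P$ be the mean of the three principal pressures and $P_{\max}$ its maximum over the droplet. With $G=c=1$, the acceleration $g$ of a static observer on the surface is given by
\[
g^2=\frac{M^2}{R^3(R-2M)} .
\]
After discussing $R=2M$ in section II, we establish the following.
\begin{itemize}
\item[(i)] Every regular static interior, of any symmetry and with density and pressures of any sign, satisfies $12\pi P_{\max}\geq g^2$.
\item[(ii)] Among spherical interiors with given $M$ and $R$, the infimum of $12\pi P_{\max}$ is exactly $g^2+(1-\sigma_*^2)/(2R^2)$. The number $\sigma_*\in(0,1)$ is fixed by $M/R$ through the Bryant soliton and tends to zero as $2M/R\to1$.
\item[(iii)] For every $R\leq\sqrt{5\theta/2}$ and every $0<M<R/2$ there is a regular droplet with density (\ref{density}) and positive pressures which matches the Schwarzschild metric. It has the least $P_{\max}$ compatible with its density and obeys $g^2<12\pi P_{\max}<g^2+1/R^2$. As $2M/R\to1$, its $P_{\max}$ differs from the infimum in (ii) by a quantity which tends to zero, although both diverge.
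\end{itemize}
To our knowledge these results are new. They rest on the observation that $\bar P$ is a multiple of Perelman's weighted scalar curvature \cite{Perelman} of the static slice. The proof of (i) is a weighted version of the spinor inequality of Hijazi, Montiel and Rold\'an \cite{HMR}, and follows the argument of Brendle, Tsiamis and Wang \cite{BTW}. The proof of (ii) uses a variable from the phase plane method of \cite{Bondi,KS}.

\section{Solution at the Schwarzschild radius}
Consider the line element
\begin{equation}\label{metric}
ds^2=A^2dt^2-\frac{dr^2}{V}-r^2d\omega^2,\qquad V=1-\frac{2m}{r},\qquad m=4\pi\int_0^r\rho\, r^2dr,
\end{equation}
where $d\omega^2$ is the metric of the unit sphere. The radial and tangential pressures satisfy
\begin{equation}\label{TOV}
\frac{A'}{A}=\frac{m+4\pi r^3P_r}{r^2V},\qquad
(r^2P_r)'=2rP_\bot-\frac{(\rho+P_r)(m+4\pi r^3P_r)}{V}.
\end{equation}
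Let $\rho=\rho_\theta$, let $R$ be the first zero of $V$, and suppose that $P_r\geq0$ on $[0,R)$. This is the situation of \cite{ABN}. Since $V$ is smooth, $V\leq C(R-r)$ for some constant $C$. Integrating (\ref{TOV}) gives
\[
2\int_0^{b} rP_\bot\,dr\geq\int_0^{b}\frac{\rho_\theta\, m}{V}\,dr\longrightarrow\infty\qquad\text{as } b\to R .
\]
Thus $P_\bot$, which is proportional to an eigenvalue of the Einstein tensor, is unbounded. In the same way $A'/A\geq m/(r^2V)$ gives $A\to\infty$, whereas the exterior metric requires $A\to0$. Correspondingly, the constant which multiplies $g_{tt}$ in \cite{ABN} vanishes at $R=2M$. The argument does not involve the equation of state, so no other choice can repair the model. From now on $R>2M>0$.

\section{Pressure bound for an arbitrary interior}
Let $\Omega$ be a compact, connected, orientable three-manifold with connected boundary $\Sigma$. We consider
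\[
ds^2=A^2dt^2-\gamma ,
\]
where the Riemannian metric $\gamma$ and the function $A>0$ are smooth on $\Omega$ up to the boundary. The density and the stresses are defined by the Einstein equations and are otherwise unrestricted. If $S$ is the scalar curvature of $\gamma$, these equations give $S=16\pi\rho$ and $\Delta A=4\pi(\rho+3\bar P)A$. The density drops out of the combination
\begin{equation}\label{key}
12\pi\bar P=\frac{\Delta A}{A}-\frac S4 .
\end{equation}
In terms of $f=-2\ln A$ this reads $-48\pi\bar P=S+2\Delta f-|\nabla f|^2$, which is Perelman's scalar curvature.

Let $\nu$ be the outward normal and $H$ the mean curvature of $\Sigma$, with $H=2/R$ for a Euclidean ball. We set
\[
h=\frac H2+\frac{\partial_\nu A}{A}.
\]
Matching to the Schwarzschild metric means that $\Sigma$ is a round sphere of radius $R$ on which $A=\sqrt{1-2M/R}$, $H=2A/R$ and $\partial_\nu A/A=g$. In that case
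\begin{equation}\label{match}
Rh=W_R\equiv\frac{1-M/R}{\sqrt{1-2M/R}},\qquad W_R^2=1+g^2R^2 .
\end{equation}

An orientable three-manifold is spin. Let $D$ be the Dirac operator of $\Omega$, with Clifford multiplication normalized by $X\cdot X\cdot=-|X|^2$. The boundary operator
\[
\mathcal D=\sum_{a=1}^2\nu\cdot e_a\cdot\nabla_{e_a}+\frac H2
\]
is the intrinsic Dirac operator of $\Sigma$. It is self-adjoint and anticommutes with $\nu$. Let $\lambda$ be the smallest modulus of its eigenvalues, and assume $\lambda>0$. For the round sphere $\lambda=1/R$.

For every smooth spinor $\varphi$ and real constant $\kappa$ we have
\begin{eqnarray*}
\int_\Omega\Big(|\nabla\varphi|^2+\frac S4|\varphi|^2-|D\varphi|^2\Big)&=&\int_\Sigma\Big(\langle\mathcal D\varphi,\varphi\rangle-\frac H2|\varphi|^2\Big),\\
\int_\Omega|\nabla\varphi|^2&=&\int_\Omega\Big(A^2\Big|\nabla\frac{\varphi}{A}\Big|^2-\frac{\Delta A}{A}|\varphi|^2\Big)+\int_\Sigma\frac{\partial_\nu A}{A}|\varphi|^2,\\
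\int_\Omega|(D+i\kappa)\varphi|^2&=&\int_\Omega\big(|D\varphi|^2+\kappa^2|\varphi|^2\big)-\kappa\int_\Sigma\langle i\nu\cdot\varphi,\varphi\rangle .
\end{eqnarray*}
The first line is the integrated Lichnerowicz formula. The second follows by expanding $|\nabla(\varphi/A)|^2$ and integrating the cross term by parts; together they give the weighted formula of \cite{Perelman,BO}. The third is Green's formula for $D$. Combining them with (\ref{key}) we obtain
\begin{multline}\label{identity}
\int_\Omega\Big(A^2\Big|\nabla\frac{\varphi}{A}\Big|^2+(\kappa^2-12\pi\bar P)|\varphi|^2-|(D+i\kappa)\varphi|^2\Big)\\
=\int_\Sigma\Big(\langle\mathcal D\varphi,\varphi\rangle+\kappa\langle i\nu\cdot\varphi,\varphi\rangle-h|\varphi|^2\Big).
\end{multline}

We use the following result of B\"ar (\cite{Baer}, Appendix A, based on \cite{BB}; see also section 2 of \cite{BTW}). Restrict $D$ to the $H^1$ spinors whose boundary values lie in the spectral subspace of $\mathcal D$ for $(-\infty,\lambda]$. Then $D$ is a Fredholm operator into $L^2$, and its index is the multiplicity of $\lambda$. This boundary condition is elliptic, so solutions are smooth up to $\Sigma$.

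The index is positive and is unchanged by adding $i\kappa$. Hence there is a smooth $\varphi\neq0$ with
\[
(D+i\kappa)\varphi=0,\qquad \varphi|_\Sigma=\varphi_++\varphi_- ,
\]
where $\mathcal D\varphi_+=\lambda\varphi_+$ and $\varphi_-$ belongs to the spectral subspace for $(-\infty,-\lambda]$. Multiplication by $\nu$ reverses the sign of the eigenvalues, so $\int_\Sigma\langle i\nu\cdot\varphi_\pm,\varphi_\pm\rangle=0$. For $\kappa>0$, with norms in $L^2(\Sigma)$, it follows that
\begin{eqnarray*}
\int_\Sigma\big(\langle\mathcal D\varphi,\varphi\rangle+\kappa\langle i\nu\cdot\varphi,\varphi\rangle\big)
&\leq&\lambda\big(\|\varphi_+\|^2-\|\varphi_-\|^2\big)+2\kappa\|\varphi_+\|\,\|\varphi_-\|\\
&\leq&\sqrt{\lambda^2+\kappa^2}\,\|\varphi\|^2 .
\end{eqnarray*}
If $\kappa^2>12\pi P_{\max}$, the left side of (\ref{identity}) is strictly positive. Therefore $\min h<\sqrt{\lambda^2+\kappa^2}$ for every such $\kappa>0$. We conclude that
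\[
12\pi P_{\max}\geq(\min h)^2-\lambda^2\qquad\text{whenever }\min h>\lambda .
\]
This holds for a boundary of any shape. For the Schwarzschild data (\ref{match}) we have $h^2-\lambda^2=g^2$, and so
\begin{equation}\label{general}
P_{\max}\geq\frac{g^2}{12\pi}=\frac{M^2}{12\pi R^3(R-2M)} .
\end{equation}
This proves (i).

\section{Spherical solution of least pressure}
We now take $\gamma=dl^2+r(l)^2d\omega^2$ for $0\leq l\leq L$, with a regular center at $l=0$ and $r(L)=R$. The functions $A$ and $r$ are $C^1$ and piecewise smooth, so the density may jump. We do not require $r(l)$ to be monotonic. With a dot for $d/dl$, define
\[
v=\dot r,\qquad u=r\dot A/A,\qquad W=u+v .
\]
At the center $W=1$, and on the surface $v=v_R\equiv\sqrt{1-2M/R}$ and $W=W_R=(v_R+1/v_R)/2$. The field equations are
\begin{equation}\label{field}
8\pi r^2\rho=1-v^2-2r\dot v,\qquad 8\pi r^2P_r=2Wv-v^2-1,\qquad 8\pi r^2P_\bot=r\dot W+u^2 .
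\end{equation}
The last two combine to give
\begin{equation}\label{W}
2r\dot W=24\pi r^2\bar P+1-W^2-(W-v)^2 .
\end{equation}

We shall compare $W$ with the function $w(s)$ defined by
\begin{equation}\label{w}
s\,\frac{dw}{ds}=w-\sigma,\qquad \sigma=\sqrt{2w^2-1-2s^2},\qquad w(0)=1 .
\end{equation}
In the variable $\xi=s^2$ this is $2\xi\,dw/d\xi=-(w-1)+\xi+\dots$, with terms of higher order in $\xi$ and $w-1$ omitted. The Briot--Bouquet theorem \cite{Ince} states that an analytic equation $\xi\,dz/d\xi=az+b\xi+\dots$ has a unique analytic solution with $z(0)=0$ if $a$ is not a positive integer. Here $a=-1/2$, and we find
\[
w=1+s^2/3+O(s^4),\qquad \sigma=1-s^2/3+O(s^4).
\]
The function $y=2w\sigma-\sigma^2-1=2s^2/3+O(s^4)$ satisfies
\begin{equation}\label{y}
s\sigma\frac{d\sigma}{ds}=-y,\qquad s\frac{dy}{ds}=2(w-\sigma)\Big(\sigma-\frac y\sigma\Big).
\end{equation}
As long as $y>0$, the function $\sigma$ decreases, and $1/(2w)<\sigma<1<w<\sqrt{1+s^2}$. At a first positive zero of $y$ we would have $dy/ds>0$, which is impossible. Hence the solution exists for all $s>0$ and has $y>0$. The function $w$ increases to infinity, because $w>\sigma$ and $w>s$. Moreover $\sigma\to0$. Indeed, a positive limit would keep $y/s$ bounded away from zero for large $s$, and (\ref{y}) would drive $\sigma^2$ to negative values.

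There is thus a unique $s_*>0$ with $w(s_*)=W_R$. Writing $\sigma_*=\sigma(s_*)$, equations (\ref{match}) and (\ref{w}) give
\begin{equation}\label{sstar}
s_*^2=g^2R^2+\frac{1-\sigma_*^2}{2},
\end{equation}
and $\sigma_*\to0$ as $2M/R\to1$.

Let $\kappa>0$ satisfy $\kappa^2\geq12\pi P_{\max}$. Evaluate $w$ and $\sigma$ at $s=\kappa r(l)$ and put $\delta=W-w$. Then $r\dot w=v(w-\sigma)$ and $2\kappa^2r^2+1=2w^2-\sigma^2$. Substitution in (\ref{W}) yields
\begin{equation}\label{comparison}
2r\dot\delta+2(u+w)\delta=-(v-\sigma)^2-2r^2(\kappa^2-12\pi\bar P).
\end{equation}
The right side is non-positive. An integrating factor is $E=A\exp\big(-\int_l^L w\,dl/r\big)$, which is positive and bounded. Since $\delta\to0$ at the center, we obtain
\begin{equation}\label{Ww}
W(L)\leq w(\kappa R).
\end{equation}
Equality requires $v\equiv\sigma$ and $W\equiv w$. Then $8\pi R^2P_r=y>0$ on the surface, whereas the matching demands $P_r=0$. Therefore $\kappa R>s_*$ for every admissible $\kappa$. This forces $P_{\max}>0$, and the choice $\kappa^2=12\pi P_{\max}$ gives
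\begin{equation}\label{sharp}
12\pi P_{\max}>\frac{s_*^2}{R^2}=g^2+\frac{1-\sigma_*^2}{2R^2}.
\end{equation}
For small $M/R$ we have $s_*^2\simeq3(W_R-1)\simeq3M^2/(2R^2)$, and the Newtonian value $M^2/(8\pi R^4)$ is recovered.

It remains to show that (\ref{sharp}) is optimal. By scale invariance we may set $\kappa=1$ and prescribe only the ratio $M/R$. The choice $v=\sigma(r)$, $W=w(r)$ solves (\ref{W}) with $12\pi\bar P=1$. By (\ref{field}) and (\ref{y}) it has
\[
8\pi r^2\rho=1-\sigma^2+2y,\qquad 8\pi r^2P_r=y,\qquad 8\pi r^2P_\bot=w(w-\sigma),
\]
all of which are positive. We use this core up to a radius $s_0$ close to $s_*$. Since $y(s_*)>0$, we have $\sigma_*+1/\sigma_*<2W_R$, and hence $\sigma(s_0)>v_R$. For small $\eta>0$ we continue with a layer in which
\[
v=\sigma(s_0)-\frac{r-s_0}{\eta},
\]
and we stop at the radius $R$ where $v=v_R$. In the layer $W$ is determined by (\ref{W}) with $12\pi\bar P=1$.

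The layer is thinner than $\eta$ and has $v\geq v_R>0$. Thus $dW/dr$ is bounded and $W=w(s_0)+O(\eta)$, uniformly for $s_0$ near $s_*$. The value of $W$ on the surface is continuous in $s_0$, and $dw/ds>0$. By the intermediate value theorem we can choose $s_0=s_*+O(\eta)$ so that this value is $W_R$. The droplet then matches the Schwarzschild metric with the prescribed $M/R$, and
\[
12\pi R^2P_{\max}=R^2=s_*^2+O(\eta).
\]
This proves (ii).

These droplets have positive density and pressures in the layer too. The density is positive because $v<1$ decreases. The function $W-(v+1/v)/2$ has derivative $dW/dr-(v^{-2}-1)/(2\eta)<0$ for small $\eta$ and vanishes at $R$, so $P_r>0$ for $r<R$. Finally, $8\pi r^2P_r\leq y(s_0)+O(\eta)$, so $8\pi r^2P_\bot=r^2-4\pi r^2P_r$ remains positive. As $\eta\to0$ the pressures stay bounded and the layer becomes a dust shell.

The core is a known geometry. In it $r\dot v=-y$ and $r\dot u=uv+y$. With $f=-2\ln A$, the radial and tangential components of ${\rm Ric}+\nabla^2f$ are
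\[
-\frac{2}{r^2}\,(r\dot v+r\dot u-uv),\qquad \frac{1}{r^2}\,(1-v^2-2uv-r\dot v),
\]
and both vanish. Hence $\gamma$ is the rotationally symmetric steady Ricci soliton of Bryant \cite{Bryant}.

\section{Gaussian solution with constant mean pressure}
We return to the metric (\ref{metric}) with $\rho=\rho_\theta$, so that $v=\sqrt V$. Given $R$ and $M$, we fix $M_0$ by $m(R)=M$. Put $x=2m/r$, $\tau=r^2/(4\theta)$ and $n=rm'/m$. Then
\[
\frac1n=\int_0^1t^2e^{\tau(1-t^2)}dt,\qquad rx'=(n-1)x .
\]
Thus $n$ decreases from $3$ to $0$, and $x$ has a single maximum at the radius $r_0$ where $n=1$. This is the extremal radius $r_0\approx3.0\sqrt\theta$ of \cite{NSS}. If $R>r_0$, the condition $V>0$ forces $2M/R<x(R)/x(r_0)<1$, where the ratio does not depend on $M$. Such a droplet cannot approach its Schwarzschild radius. We therefore take $R<r_0$. Then $V$ is decreasing and positive on $[0,R]$ for every $M<R/2$.

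In view of (\ref{comparison}) we replace the nonlocal equation of state by the condition
\begin{equation}\label{EOS}
P_r+2P_\bot=3P_0,\qquad 12\pi P_0=\kappa^2={\rm const}>0 .
\end{equation}
Equation (\ref{key}) becomes the linear equation
\begin{equation}\label{linear}
\big(r^2\sqrt V A'\big)'=\frac{r^2}{\sqrt V}\,(4\pi\rho_\theta+\kappa^2)A .
\end{equation}
Its solution with $A(0)>0$ which is regular at the center is smooth, positive and increasing. It is unique up to a factor and depends continuously on $\kappa$. We must choose $\kappa$ so that $W(R)=W_R$.

Let $Z=1+\kappa^2r^2-W^2$. From (\ref{W}) we find
\[
r\dot Z+2uZ=u(1+v^2)-v(1-v^2),
\]
or equivalently
\[
\frac{d}{dl}\big[A^2(2Z-1)\big]=v^2\frac{dA^2}{dl}-\frac{2A^2v(1-v^2)}{r}.
\]
Since $0<v<1$ for $r>0$ and $Z(0)=0$, integration gives
\begin{equation}\label{Z}
2Z(R)-1<\frac{1}{A(R)^2}\int_0^RV\,(A^2)'\,dr<1 .
\end{equation}
Hence $W(R)>\kappa R$. On the other hand, $W(R)\leq w(\kappa R)$ by (\ref{Ww}), whose derivation did not use the matching. So $W(R)>W_R$ for $\kappa R\geq W_R$, and $W(R)<W_R$ for $\kappa R<s_*$. There is therefore a $\kappa$ with $W(R)=W_R$, that is, with $P_r(R)=0$. We normalize $A(R)=v_R$, and all the matching conditions hold. From (\ref{sharp}) and $\kappa R<W_R$ we obtain
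\begin{equation}\label{twosided}
g^2+\frac{1-\sigma_*^2}{2R^2}<12\pi P_0<g^2+\frac1{R^2}.
\end{equation}

This droplet is optimal for its density. Let $\tilde A$ be any other positive lapse on the same spatial metric which matches the exterior, and let $\bar P$ be its mean pressure. The logarithmic normal derivatives of $A$ and $\tilde A$ agree on $\Sigma$, so Green's formula and (\ref{key}) give
\[
\int_\Omega(\bar P-P_0)A\tilde A=0 .
\]
Thus $P_{\max}\geq P_0$, with equality only if $\bar P\equiv P_0$. In particular $\kappa$ is unique.

Next we check the sign of the pressures. With (\ref{EOS}), the second equation in (\ref{TOV}) reads
\begin{equation}\label{Pr}
rP_r'+cP_r=3P_0-F,\qquad F=\frac{\rho_\theta\, x}{2V},\qquad c=3+\frac{x+8\pi r^2(\rho_\theta+P_r)}{2V}.
\end{equation}
Let $J=\exp\int c\,dr/r$, which behaves like $r^3$ at the center. The function $JP_r$ vanishes at $0$ and at $R$, and its derivative has the sign of $3P_0-F$. Since $F(0)=0$, it follows that $P_r>0$ on $[0,R)$ provided $F$ crosses the level $3P_0$ only once. Now
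\begin{equation}\label{F}
\frac{rF'}{F}=\frac{n-1}{V}-2\tau .
\end{equation}
An integration by parts gives $n=3-2\tau\langle t^2\rangle$, where the average is taken on $[0,1]$ with weight $t^2e^{-\tau t^2}$. The decreasing exponential lowers this average, so $\langle t^2\rangle\leq3/5$ and $n-1\geq2-6\tau/5$. As $V<1$, the right side of (\ref{F}) is positive for $0<\tau\leq5/8$. Hence $P_r>0$ on $[0,R)$ for
\[
R\leq\sqrt{5\theta/2},\qquad 0<M<R/2 .
\]
This range contains the radius $1.269\sqrt\theta$ quoted in \cite{ABN}.

The same conclusion holds for every $R<r_0$ once $\varepsilon=1-2M/R$ is small enough. To see this, note that $V=1-(1-\varepsilon)x(r)/x(R)$ and that $n-1\geq n(R)-1>0$. We can therefore fix $r_1<R$ so that (\ref{F}) is positive on $[r_1,R]$ for all small $\varepsilon$. On $[0,r_1]$ the function $F$ stays bounded as $\varepsilon\to0$, while $P_0\to\infty$ by (\ref{twosided}). So $F$ again crosses $3P_0$ only once.

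In both cases (\ref{Pr}) gives $[r^3(P_0-P_r)]'=r^2[F+(c-3)P_r]>0$. Together with (\ref{EOS}) this shows that
\[
0<P_r<P_0<P_\bot<\tfrac32P_0\qquad\text{for }0<r<R .
\]

Finally, let $\varepsilon\to0$ at fixed $R$ and $\theta$. Since $V$ decreases, (\ref{Z}) implies for any $r_1<R$ that
\[
2Z(R)-1<V(r_1)+\frac{A(r_1)^2}{A(R)^2}.
\]
Positivity of $P_r$ gives $A'/A\geq x/(2rV)$, and $V\leq\varepsilon+C(R-r)$ with $C$ independent of $\varepsilon$. Hence $A(r_1)/A(R)\to0$. The limit of $V(r_1)$ is as small as we like if $r_1$ is close to $R$. Therefore $\limsup Z(R)\leq1/2$. But $Z(R)=(\kappa^2-g^2)R^2$, and (\ref{twosided}) gives $\liminf Z(R)\geq1/2$. We conclude that
\begin{equation}\label{limit}
12\pi P_0=g^2+\frac{1}{2R^2}+o(1).
\end{equation}
The infimum in (\ref{sharp}) has the same expansion. This completes the proof of (iii).

\section{Conclusions}
A Gaussian droplet with positive pressures cannot have $R=2M$, but it can come arbitrarily close. The droplets of section V are regular, have a sharp surface and match the Schwarzschild metric without a shell. In the black hole limit no static interior needs asymptotically less mean pressure, even if it is non-spherical or contains negative energy. Among spherical interiors the Gaussian droplets are optimal up to a term which tends to zero.

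Only the Einstein tensor enters (\ref{general}), so the bound also applies to effective sources describing quantum corrections. If such corrections limit the mean pressure to a value $P_1$, every regular static body with a Schwarzschild exterior must keep the gap
\[
R-2M\geq\frac{M^2}{12\pi P_1R^3}.
\]

The droplets have no horizon, and we have not studied their stability. They violate the dominant energy condition near the black hole limit, as every sphere with non-negative pressures must \cite{Andreasson,KS}. We have not shown that (\ref{sharp}) holds without spherical symmetry. The optimal bound in that case lies between (\ref{general}) and (\ref{sharp}), which determines it to within $1/(24\pi R^2)$.

\end{document}
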